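\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\boA}{\mathcal{A}}
\newcommand{\boH}{\mathcal{H}}
\newcommand{\boP}{\mathcal{P}}
\newcommand{\boV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{II}}
\newcommand{\p}{\partial}
\newcommand{\WAP}{W_{\mathrm{AP}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title[Area of min-max minimal disks]{Area of min-max minimal disks in $3$-balls with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

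\begin{abstract}
Let $g$ be a metric on the $3$-ball $B$ with $\Ric\ge0$ and $\ii_{\p B}\ge g_{|\p B}$. Mazet and Mendes bounded the boundary length of the least area free boundary minimal disk of $(B,g)$, and asked for a bound on its area, which is the Simon-Smith width. We prove that this area is at most $\pi(1+\sqrt{1-v})<2\pi$, where $v=3|B|/|\p B|$. When $v$ exceeds a universal constant less than one, we prove the optimal bound $\pi$, attained only by the Euclidean unit ball. For the Almgren-Pitts width we obtain the bound $\pi$, with rigidity and no condition on $v$, if either $\p B$ has Gauss curvature at least one or $(B,g)$ satisfies the Euclidean isoperimetric inequality with half its constant.
\end{abstract}

\maketitle

\section{Introduction}

Lower bounds on curvature keep a Riemannian manifold from being large, and the min-max width is one way to say what large means. F.C.~Marques and A.~Neves~\cite{MN} showed that a $3$-sphere with positive Ricci curvature and scalar curvature at least $6$ has width at most $4\pi$, and that only the round sphere reaches this value.

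For manifolds with boundary the model is the Euclidean unit ball, whose width is $\pi$. Here the second variation controls a length rather than an area, as was found by A.~Mendes~\cite{Me}. Building on this, L.~Mazet and A.~Mendes proved the following, where $W(B,g)$ is the Simon-Smith width, defined by sweepouts by disks.

\begin{thm}[{\cite[Theorem 1.3]{MM}}]\label{th:MM}
Suppose that the $3$-ball $(B,g)$ has $\Ric\ge0$ and $\ii_{\p B}\ge g_{|\p B}$. Among its embedded free boundary minimal disks there is one of least area. Every such disk $D$ has index one and satisfies $|D|=W(B,g)$ and $L(\p D)\le2\pi$. The length equals $2\pi$ exactly when $(B,g)$ is the Euclidean unit ball.
\end{thm}

They asked for an estimate of $|D|$, and obtained $|D|\le\pi$ when the \emph{sectional} curvature is non-negative. Under the Ricci condition, the area bound of A.~Fraser and M.~Li~\cite{FL} involves a constant that depends on $g$. The difference between the two conditions is serious: Escobar's conjectured bound for the first Steklov eigenvalue holds under the first one, but fails under the second for metrics arbitrarily close to the Euclidean ball~\cite{GH,SWW}.

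Our main result bounds the area under the hypotheses of Theorem~\ref{th:MM}. Set
\[
v=\frac{3|B|}{|\p B|}.
\]
One has $v\le1$ by the Heintze-Karcher inequality~\cite{Ro}. The eigenvalue estimates of C.~Xia~\cite{Xia} and J.~Hersch~\cite{He} give $|\p B|\le4\pi$, so that $v\ge3|B|/4\pi$.

\begin{thm}\label{th:main}
There is a universal constant $\eps_0>0$ such that, for $(B,g)$ and $D$ as in Theorem~\ref{th:MM}, the following holds.
\begin{enumerate}
\item We always have
\[
W(B,g)=|D|\le\tfrac12\big(1+\sqrt{1-v}\big)L(\p D)\le\pi\big(1+\sqrt{1-v}\big)<2\pi .
\]
\item If $v\ge1-\eps_0$, in particular if $|B|\ge(1-\eps_0)\frac{4\pi}3$, then $W(B,g)\le\pi$, with equality if and only if $(B,g)$ is isometric to the Euclidean unit ball.
\end{enumerate}
\end{thm}

We expect $W(B,g)\le\pi$ for every value of $v$, but we do not prove it. If the sweepouts may have any topology, we reach the constant $\pi$ in two large classes of metrics, which need not be close to the Euclidean ball. Let $\WAP(B,g)$ denote the corresponding Almgren-Pitts width (see Subsection~\ref{sub:paths}).

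\begin{thm}\label{th:AP}
Let $(B,g)$ be a $3$-ball with $\Ric\ge0$. Assume one of the following:
\begin{itemize}
\item[$(a)$] $\ii_{\p B}\ge g_{|\p B}$, and $\p B$ has intrinsic Gauss curvature at least $1$;
\item[$(b)$] $\p B$ is strictly convex with mean curvature at least $2$, and $|\p U|^3\ge18\pi|U|^2$ for every smooth compact domain $U$ in the interior of $B$.
\end{itemize}
Then $\WAP(B,g)\le\pi$, with equality if and only if $(B,g)$ is isometric to the Euclidean unit ball. In every other case, $(B,g)$ contains an embedded free boundary minimal surface of index one and area less than $\pi$.
\end{thm}

Notice that $(b)$ only normalizes the mean curvature. Its isoperimetric constant is half of the Euclidean one, $36\pi$. So the inequality holds for domains of $\R^3$, for metrics with $g_0\le g\le2^{1/3}g_0$ where $g_0$ is the metric of such a domain, and, by~\cite{Bre}, for domains of complete manifolds with $\Ric\ge0$ and asymptotic volume ratio at least $1/2$. We do not claim that the surface in Theorem~\ref{th:AP} is a disk.

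The first part of Theorem~\ref{th:main} comes from an inequality that is valid in every dimension and does not involve the index.

\begin{thm}\label{th:reilly}
Let $M$ be a compact Riemannian $n$-manifold with $\Ric\ge0$, whose boundary is convex with mean curvature at least $n-1$. Let $\Sigma$ be a connected, properly embedded, free boundary minimal hypersurface that separates $M$. Then
\[
\left|\frac{(n-1)|\Sigma|}{|\p\Sigma|}-1\right|\le\sqrt{1-\frac{n|M|}{|\p M|}}\,.
\]
\end{thm}

For non-negative sectional curvature and $\ii_{\p M}\ge g_{|\p M}$, one has $(n-1)|\Sigma|\le|\p\Sigma|$ by \cite[Proposition~2.2]{MM}. We show that this is false under the Ricci condition, and that the square root above has the right order. For this reason, the second part of Theorem~\ref{th:main} needs a further argument, based on the index.

\subsection*{Organization of the paper}
Section~\ref{sec:prel} contains the definitions and an interpolation lemma. Theorem~\ref{th:reilly} is proved in Section~\ref{sec:reilly}. In Section~\ref{sec:disk} we bound the area of an index one disk whose boundary length is close to $2\pi$. Section~\ref{sec:AP} is devoted to Theorem~\ref{th:AP} and Section~\ref{sec:least} to Theorem~\ref{th:main}. The example mentioned above is in Appendix~\ref{sec:ex}.

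\subsection*{Notations}
We write $|\cdot|$ for volume in the appropriate dimension, $L$ for length, $\boH^2$ for the Hausdorff measure and $x_+=\max(x,0)$. Mean curvatures are traces, so the unit sphere of $\R^3$ has mean curvature $2$. The outward unit normal of the ambient boundary is $\eta$.

\section{Preliminaries}\label{sec:prel}

\subsection{Definitions}

Let $\Sigma\subset(B,g)$ be a properly embedded surface that meets $\p B$ orthogonally and has constant mean curvature $H_\Sigma$. Let $N$ be its unit normal, $A$ its second fundamental form, $K$ its Gauss curvature and $k$ the geodesic curvature of $\p\Sigma$. Its index form is
\[
Q(u)=\int_\Sigma\big(|\nabla u|^2-pu^2\big)-\int_{\p\Sigma}qu^2,\qquad
p=\Ric(N,N)+|A|^2,\quad q=\ii_{\p B}(N,N).
\]
If $T$ is the unit tangent of $\p\Sigma$, then $k=\ii_{\p B}(T,T)$. With $R$ the scalar curvature of $g$, this and the Gauss equation give
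\begin{equation}\label{eq:gauss1}
p=\tfrac12\big(R+|A|^2+H_\Sigma^2\big)-K,\qquad q=H_{\p B}-k.
\end{equation}
When $\Sigma$ is minimal and $(e_1,e_2)$ is an orthonormal tangent frame, we also have
\begin{equation}\label{eq:gauss2}
p+2K=\Ric(e_1,e_1)+\Ric(e_2,e_2).
\end{equation}

\subsection{Paths of sets}\label{sub:paths}

Let $\boP(\Omega)$ be the perimeter of $\Omega\subset B$ relative to the interior of $B$. A path $t\mapsto\Omega_t$ of sets of finite perimeter is \emph{admissible} if it is continuous in $L^1$ and does not concentrate mass, that is, $\sup_{t,x}\boP(\Omega_t;B_r(x))\to0$ as $r\to0$. We define $\WAP(B,g)$ as the infimum of $\sup_t\boP(\Omega_t)$ over the admissible paths from $\emptyset$ to $B$. It equals $\pi$ for the Euclidean unit ball.

Such a path gives a non-trivial loop of relative cycles modulo $2$. By the discretization and interpolation theorems of~\cite{LZ} and by \cite[Theorem~2.1]{GLWZ}, there are free boundary minimal surfaces whose total area is positive and at most $\WAP(B,g)$, and whose total index is at most one. If $\Ric\ge0$ and $\p B$ is strictly convex, each of them is properly embedded, has non-empty boundary \cite[Lemma~2.2]{FL} and satisfies $Q(1)<0$. Hence the last assertion of Theorem~\ref{th:AP} follows from the first.

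The next lemma is of a familiar kind (compare~\cite{CL}).

\begin{lem}\label{lem:interp}
For every $\eps>0$ there is $\delta>0$ such that any two sets with $|\Omega\triangle\Omega'|<\delta$ are joined by an admissible path along which $\boP\le\max(\boP(\Omega),\boP(\Omega'))+\eps$.
\end{lem}

\begin{proof}
Extend $B$ to a closed manifold and, for small $r$, take a maximal $r$-separated set $x_1,\dots,x_m$ in $B$. Represent $\Omega$ and $\Omega'$ by their points of density one. By the coarea formula there are radii $r_i\in(r,2r)$ such that the spheres $S_i=\p B_{r_i}(x_i)$ carry no perimeter of $\Omega$ or $\Omega'$, and $\boH^2(S_i\cap(\Omega\triangle\Omega'))\le2\delta/r$. The cells $C_i=B_{r_i}(x_i)\setminus\bigcup_{j<i}\overline{B_{r_j}(x_j)}$ cover $B$ up to these spheres. Since the balls have bounded overlap, $\boH^2(\p C_i)\le Cr^2$.

Replace $\Omega$ by $\Omega'$ in one cell at a time, beginning with the cells where $\boP(\Omega';C_i)\le\boP(\Omega;C_i)$. Each intermediate set has perimeter at most $\max(\boP(\Omega),\boP(\Omega'))+2m\delta/r$. To perform one replacement continuously, first remove $C_i\cap B_s(x_i)$ as $s$ goes from $0$ to $r_i$, then add $\Omega'\cap C_i\cap B_s(x_i)$ in the same way. This costs at most $Cr^2$ more. The perimeter measure is always dominated by a fixed non-atomic measure plus the area of one moving sphere, so the path is admissible. It remains to choose $r$ and then $\delta$.
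\end{proof}

\section{The area of free boundary minimal hypersurfaces}\label{sec:reilly}

In this section we prove Theorem~\ref{th:reilly}. We apply Reilly's formula~\cite{Re} on both sides of $\Sigma$, so that the second fundamental form of $\Sigma$ cancels. This idea is due to H.I.~Choi and A.-N.~Wang~\cite{CW}, and was brought to the free boundary setting in~\cite{FL}. These authors extend an eigenfunction, whereas we extend a function with constant Laplacian.

Let $M_\pm$ be the two sides of $\Sigma$, let $S_\pm=M_\pm\cap\p M$, and let $N_\pm$ be the outward normal of $M_\pm$ along $\Sigma$. Put $\lambda=|\p\Sigma|/|\Sigma|$ and $c=\frac n{n-1}\lambda$. The conormal of $\p\Sigma$ is $\eta$, and the choice of $\lambda$ allows us to solve
\[
\Delta_\Sigma f=\lambda\ \text{ on }\Sigma,\qquad\p_\eta f=1\ \text{ on }\p\Sigma.
\]
Extend $f$ to a smooth function $U$ on $M$ with $\p_\eta U=1$ on all of $\p M$. On each side, let $w$ be the $H^1$ solution of
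\[
\Delta w=c-\Delta U\ \text{ in }M_\pm,\qquad w=0\ \text{ on }\Sigma,\qquad\p_\eta w=0\ \text{ on }S_\pm,
\]
and set $u=U+w$.

The function $w$ is smooth away from the corner $\p\Sigma$. Near the corner, the orthogonality gives coordinates in which $\Sigma=\{x_1=0\}$, $S_\pm=\{x_n=0\}$ and $\p_n=-\eta$ on $S_\pm$. Even reflection in $x_n$ then produces a Dirichlet problem on a half-space, with a Lipschitz metric and a bounded right-hand side. So $w\in W^{2,s}(M_\pm)$ for all $s<\infty$ \cite[Chapter~9]{GT}, and $\nabla w$ is bounded. Let $\varphi_j$ be logarithmic cutoffs that vanish near the corner. Since the corner has codimension two, the smooth vector fields $X_j=\nabla U+\varphi_j\nabla w$ converge to $\nabla u$ in $H^1(M_\pm)$.

For a smooth vector field $X$,
\[
\Div\big((\Div X)X-\nabla_XX\big)=(\Div X)^2-\tr\big((\nabla X)^2\big)-\Ric(X,X).
\]
On a boundary face, let $\chi$ be the outward normal component of $X$ and $Y$ its tangential part. The outward flux of $(\Div X)X-\nabla_XX$ has density
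\[
\chi\Div Y-Y(\chi)+H\chi^2+\ii(Y,Y),
\]
where the divergence is that of the face. Take $X=X_j$. On $S_\pm$ we have $\chi=1$, and the conormal of $S_\pm$ is $N_\pm$. So the flux through $S_\pm$ is at least
\[
\int_{\p\Sigma}\langle X_j,N_\pm\rangle+(n-1)|S_\pm|.
\]
On $\Sigma$ we have $Y=\nabla f$ and $H=0$. After an integration by parts, the flux through $\Sigma$ is
\[
2\lambda\int_\Sigma\langle X_j,N_\pm\rangle-\int_{\p\Sigma}\langle X_j,N_\pm\rangle+\int_\Sigma\ii_\pm(\nabla f,\nabla f),
\]
where $\ii_+=-\ii_-$. The corner terms cancel. Add the two sides and let $j\to\infty$. We have $\Ric\ge0$, $|\nabla^2u|^2\ge c^2/n$ and $\int_\Sigma(\p_{N_+}u+\p_{N_-}u)=c|M|-|\p M|$. Therefore
\[
\frac{n-1}nc^2|M|\ge2\lambda\big(c|M|-|\p M|\big)+(n-1)|\p M|.
\]
With $x=(n-1)/\lambda$, this reads $x^2-2x+n|M|/|\p M|\le0$, which is Theorem~\ref{th:reilly}.\qed

\section{Disks with almost maximal boundary length}\label{sec:disk}

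\begin{prop}\label{prop:disk}
There is a universal $\delta_0\in(0,\pi)$ with the following property. Let $(B,g)$ satisfy $\Ric\ge0$ and $\ii_{\p B}\ge g_{|\p B}$, and let $\Sigma$ be a free boundary minimal disk of index one. If $\delta=2\pi-L(\p\Sigma)\le\delta_0$, then $\delta\ge0$ and
\[
|\Sigma|\le\pi-\delta/7.
\]
\end{prop}

The rest of the section proves this statement. We work along an arbitrary sequence of such disks, in possibly different balls, with $\delta\to0$, and show that the inequality eventually holds. The letter $C$ denotes universal constants. Since no curvature bound is available, we use exponential integrability in the manner of Brezis and Merle~\cite{BM}.

\subsection{Consequences of the index}

Let $dA$ and $ds$ be the area and length measures of $\Sigma$ and $\p\Sigma$, and let $\mu=p\,dA+(q-1)\,ds\ge0$. Then $Q(u)=\int|\nabla u|^2-\int u^2(d\mu+ds)$. As $Q(1)<0$ and the index is one, $Q$ is non-negative on the functions of mean zero for $\mu+ds$.

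As in~\cite{Me}, Hersch's balancing lemma lets us identify $\Sigma$ conformally with the closed unit disk $\overline\D\subset\mathbb C$ so that $\int z\,(d\mu+ds)=0$. Writing $z=x_1+ix_2$, we get $Q(x_i)\ge0$ and
\begin{equation}\label{eq:hersch}
0\le Q(x_1)+Q(x_2)=\delta-\int|z|^2d\mu.
\end{equation}
In particular $\delta\ge0$. Let $d\theta$ be the Euclidean length measure of $\S^1=\p\D$.

\begin{claim}\label{cl:weak}
The total mass of $\mu$ tends to $0$, and $ds\to d\theta$ weakly.
\end{claim}

\begin{proof}
The function $(1+\frac12\log|z|)_+$ has $Q\le\pi-L(\p\Sigma)<0$. So $Q\ge0$ on the functions supported in $\{|z|\le e^{-2}\}$. A logarithmic cutoff then bounds $\mu(\{|z|\le r\})$, and with \eqref{eq:hersch} we obtain
\[
\mu(\overline\D)\le\frac{2\pi}{\log(1/r)-2}+\frac\delta{r^2}\qquad\text{for }0<r<e^{-2}.
\]
This proves the first assertion. For a smooth $\phi$, subtracting a constant from $\phi$ does not change the bilinear expression $Q(x_i,\phi)$. By Cauchy-Schwarz and \eqref{eq:hersch}, $|Q(x_i,\phi)|\le\sqrt\delta\,\|\nabla\phi\|_{L^2}$. On the other hand,
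\[
Q(x_i,\phi)=\int_{\S^1}x_i\phi\,(d\theta-ds)-\int x_i\phi\,d\mu.
\]
Replacing $\phi$ by $x_i\phi$ and summing over $i$ gives the second assertion.
\end{proof}

Consider the signed measure $\gamma=K\,dA+(k-1)\,ds$. Its total mass is $\delta$, by Gauss-Bonnet. By \eqref{eq:gauss2} and $k\ge1$, its negative part satisfies $\gamma^-\le\mu/2$. Put
\[
\eps=\delta+\mu(\overline\D),\qquad E=\delta+\int|z|^2d|\gamma|.
\]
Then $|\gamma|(\overline\D)\le\eps\to0$ and $E\le2\eps$. By Cauchy-Schwarz and the balancing condition,
\begin{equation}\label{eq:moments}
\delta,\quad\int|z|\,d|\gamma|,\quad\Big|\int_{\S^1}z\,ds\Big|\qquad\text{are all at most }\sqrt{\eps E}.
\end{equation}

Write the metric of $\Sigma$ as $e^{2w}|dz|^2$, so that $ds=e^wd\theta$. From now on, integrals with no measure indicated are Euclidean. The equations for $K$ and $k$ say that
\begin{equation}\label{eq:weak}
\int_\D\nabla w\cdot\nabla\phi=\int\phi\,(d\gamma+ds-d\theta)\qquad\text{for all smooth }\phi.
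\end{equation}
Let $\Phi(t)=e^t-1-t\ge0$, let $\bar w$ be the mean of $w$ on $\S^1$, and let
\[
\varrho=\int_{\S^1}\Phi(w)=-\delta-2\pi\bar w.
\]
Taking $\phi=|z|^2$ in \eqref{eq:weak} gives
\[
4\int_\D w=4\pi\bar w+\delta-\int|z|^2d\gamma\le-\delta-\int|z|^2d\gamma\le-\frac E3,
\]
where the last step uses $\int|z|^2d\gamma^-\le\delta/2$. Hence
\begin{equation}\label{eq:area}
|\Sigma|=\pi+2\int_\D w+\int_\D\Phi(2w)\le\pi-\frac E6+\int_\D\Phi(2w).
\end{equation}
As $E\ge\delta$, the proposition follows once we show that the last integral is at most $C\sqrt\eps\,E$.

\subsection{The nonlinear term}

For a circle, annulus or disk $X$, let $\|\phi\|_X$ be the infimum of the $t>0$ such that the mean of $e^{|\phi|/t}$ over $X$ is at most $2$. This is a norm, and it controls the normalized $L^2$ norm. The power series of $\Phi$ shows that
\begin{equation}\label{eq:orlicz}
\frac1{|X|}\int_X\Phi(\phi)\le\|\phi\|_X^2\qquad\text{if }\|\phi\|_X\le1.
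\end{equation}
Let $\Gamma_\zeta(z)=\log|1-\zeta/z|$, $\D_r=\{|z|<r\}$ and $A_r=\D_r\setminus\D_{r/2}$. For all $\zeta\in\mathbb C$,
\begin{equation}\label{eq:kernel}
\begin{gathered}
\|\Gamma_\zeta\|_{\S^1}\le C|\zeta|,\qquad\|\Gamma_\zeta\|_{\D_r}\le C\Big(1+\frac{|\zeta|}r\Big),\\
\|\Gamma_\zeta\|_{A_r}\le C\frac{|\zeta|}r,\qquad\|\Gamma_\zeta+\operatorname{Re}(\zeta/z)\|_{A_r}\le C\frac{|\zeta|^2}{r^2}.
\end{gathered}
\end{equation}
Indeed, we may scale to $r=1$. A logarithmic singularity has finite norm, so each left-hand side is at most $C(1+|\zeta|)$. For $|\zeta|\le1/4$, the three finer bounds follow from Taylor's formula. In the same way, $\|\log|1-\bar\zeta z|\|_\D\le C|\zeta|$ for $|\zeta|\le1$.

The Neumann function of $\D$ is $G_\zeta(z)=-\frac1{2\pi}\log(|z-\zeta||1-\bar\zeta z|)$. It equals $-\Gamma_\zeta(z)/\pi$ for $z\in\S^1$. By \eqref{eq:weak},
\[
w=\bar w+\alpha+\beta,\qquad\alpha=\int_{\S^1}G_\zeta\,(e^{w(\zeta)}-1)\,d\theta(\zeta),\qquad\beta=\int G_\zeta\,d\gamma(\zeta).
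\]
Minkowski's inequality, \eqref{eq:moments} and \eqref{eq:kernel} give
\begin{equation}\label{eq:ab}
\|\beta\|_{\S^1}\le C\sqrt{\eps E},\qquad\|\alpha\|_{\S^1}+\|\alpha\|_\D\le C\|e^w-1\|_{L^1(\S^1)}.
\end{equation}
The Fourier coefficients on $\S^1$ satisfy $c_0(\alpha)=0$ and $c_n(\alpha)=c_n(e^w)/|n|$ for $n\ne0$.

\begin{claim}\label{cl:bdry}
We have $|\bar w|+\|\alpha\|_\D\le C\sqrt{\eps E}$ and $\big|\int\zeta\,d\gamma\big|\le C\eps E$.
\end{claim}

\begin{proof}
We first show that $\varrho\to0$. By Claim~\ref{cl:weak} and the formula for $c_n(\alpha)$, we have $\alpha\to0$ in $L^2(\S^1)$. Cut $\S^1$ into $m$ equal arcs. On one of them, write $\alpha=\alpha'+\alpha''$, where $\alpha'$ is the potential of the part of $ds-d\theta$ carried by this arc and its two neighbors. By Claim~\ref{cl:weak}, $\alpha''\to0$ uniformly on the arc, and eventually $\|\alpha'\|_{\S^1}\le C/m$. Fixing $m$ large, we see that $e^{4|\alpha|}$ is bounded in $L^1(\S^1)$. With \eqref{eq:ab}, $e^{\alpha+\beta}$ is bounded in $L^2(\S^1)$ and tends to $1$ in measure. Since $2\pi-\delta=e^{\bar w}\int_{\S^1}e^{\alpha+\beta}$, we get $\bar w\to0$, and so $\varrho\to0$.

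Next, for $n\ne0$,
\begin{equation}\label{eq:fourier}
\Big(1-\frac1{|n|}\Big)c_n(w)=\frac{c_n(\Phi(w))}{|n|}+c_n(\beta),\qquad|c_n(\Phi(w))|\le\frac\varrho{2\pi}.
\end{equation}
This controls the modes $|n|\ge2$. For the others, $2\pi|\bar w|=\delta+\varrho$ and $2\pi|c_{\pm1}(w)|\le|\int z\,ds|+\varrho$. By \eqref{eq:moments} and \eqref{eq:ab},
\[
\|w\|_{L^2(\S^1)}\le C\big(\varrho+\sqrt{\eps E}\big).
\]
The same bound follows for $\|e^w-1\|_{L^1(\S^1)}\le\|w\|_{L^1(\S^1)}+\varrho$, and then, by \eqref{eq:ab}, for $\|\alpha\|_\D$ and $\|w\|_{\S^1}$. Now \eqref{eq:orlicz} gives $\varrho\le C(\varrho^2+\eps E)$. As $\varrho\to0$, we get $\varrho\le C\eps E$, which proves the first estimate. Finally $2\pi c_{-1}(\beta)=\int\zeta\,d\gamma$, so \eqref{eq:fourier} with $n=-1$ gives $|\int\zeta\,d\gamma|\le\varrho$.
\end{proof}

In $\D$ we now write $w=w_1+w_2$, with
\[
w_1=\bar w+\alpha-\frac\delta{2\pi}\log|z|-\frac1{2\pi}\int\log|1-\bar\zeta z|\,d\gamma(\zeta),\qquad
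w_2=-\frac1{2\pi}\int\Gamma_\zeta\,d\gamma(\zeta).
\]
By Claim~\ref{cl:bdry} and \eqref{eq:moments}, $\|w_1\|_\D\le C\sqrt{\eps E}$, so $\int_\D\Phi(4w_1)\le C\eps E$. If $E=0$, then $\gamma=0$ and $w_2=0$. Otherwise, for $\sqrt E\le r\le1$, the bounds \eqref{eq:kernel} and Claim~\ref{cl:bdry} give both
\[
\|w_2\|_{A_r}\le C\frac{\sqrt{\eps E}}r\qquad\text{and}\qquad\|w_2\|_{A_r}\le C\frac E{r^2}.
\]
The first one allows us to apply \eqref{eq:orlicz}, and their product yields $\int_{A_r}\Phi(4w_2)\le C\sqrt\eps\,E^{3/2}/r$. The sum over the radii $r=2^{-j}\ge\sqrt E$ is at most $C\sqrt\eps\,E$. What remains is a disk $\D_r$ with $\sqrt E/2\le r<\sqrt E$. There $\|w_2\|_{\D_r}\le C\sqrt\eps$, so it contributes at most $C\eps E$. By convexity,
\[
\int_\D\Phi(2w)\le\frac12\int_\D\big(\Phi(4w_1)+\Phi(4w_2)\big)\le C\sqrt\eps\,E.
\]
With \eqref{eq:area}, this proves Proposition~\ref{prop:disk}.\qed

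\section{Min-max estimates}\label{sec:AP}

In this section we prove Theorem~\ref{th:AP}. The two cases use different methods.

\subsection{The case of a boundary with curvature at least one}

Assume $(a)$. Fix $o\in\p B$, let $r$ be the intrinsic distance to $o$ in $\p B$, and let $S=\{r\le\pi/2\}$. Define
\[
u(x)=\min_{y\in S}\big(d(x,y)-\cos r(y)\big),\qquad x\in B.
\]
On the half of the Euclidean ball that contains $o$, this is a linear function. We show that its level sets have area at most $\int_S\cos r$.

Let $x$ be an interior point and $y$ a minimizer. By strict convexity, a shortest curve from $y$ to $x$ is a geodesic whose initial unit vector $\xi$ is transverse to $\p B$. If $r(y)=\pi/2$, moving $y$ towards $o$ lowers $-\cos r$ at rate $1$ and raises $d(x,\cdot)$ at a rate less than $1$. So $r(y)<\pi/2$. The function $d(x,\cdot)$ has a smooth upper support function at $y$, hence $-\cos r$ has a smooth lower one. This excludes the cut locus of $o$ in $\p B$ \cite[Proposition~2.5]{CMS}. Thus $y$ lies in $S_0=\{r<\pi/2\}\setminus\mathrm{Cut}(o)$, and the first variation gives
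\[
\xi=\xi(y):=\sin r\,\nabla r-\cos r\,\eta.
\]

Extend $B$ to a closed manifold, and put $\Psi_t(y)=\exp_y\big((t+\cos r(y))\xi(y)\big)$ for $y\in S_0$. Then $x=\Psi_{u(x)}(y)$. Near $y$ there is a smooth function $\tilde u$ with $\tilde u\circ\Psi_t=t$. It satisfies $|\nabla\tilde u|=1$, and $\tilde u=\p_\eta\tilde u=-\cos r$ on $\p B$. For a unit vector $e$ tangent to $\p B$, Hessian comparison on $\p B$ gives
\[
\nabla^2\tilde u(e,e)=\nabla_{\p B}^2(-\cos r)(e,e)-\cos r\,\ii_{\p B}(e,e)\le0.
\]
Since $\xi$ is transverse to $\p B$ and lies in the kernel of $\nabla^2\tilde u$, we get $\Delta\tilde u(y)\le0$.

At $t=-\cos r(y)$, the differential of $\Psi_t$ at $y$ is the orthogonal projection onto $\xi^\perp$. So its Jacobian $J_t(y)$ starts at $\cos r(y)$, with logarithmic derivative $\Delta\tilde u(y)\le0$. By the Riccati equation and $\Ric\ge0$, it does not increase until the first focal point. Because $y$ is a minimizer, there is no focal point before $x$. Hence $J_{u(x)}(y)\le\cos r(y)$. The area formula and Bishop's comparison on $\p B$ now give, for every $t$,
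\begin{equation}\label{eq:level}
\boH^2(\{u=t\}\setminus\p B)\le\int_S\cos r\le2\pi\int_0^{\pi/2}\cos s\,\sin s\,ds=\pi.
\end{equation}

The path $\Omega_t=\{u<t\}$ is therefore continuous in $L^1$. Suppose that $t_i\to t$, $x_i\to x$ and $r_i\to0$. The Jacobians above are bounded by $1$, so Fatou's lemma gives
\[
\limsup\boP(\Omega_{t_i};B_{r_i}(x_i))\le\int_{\Psi_t^{-1}(x)}|J_t|=0.
\]
So the path is admissible and $\WAP(B,g)\le\pi$.

If equality holds, the second inequality in \eqref{eq:level} is an equality for every $o$. Then $\p B$ is the round unit sphere, and its first non-zero eigenvalue is $2$. Under $\Ric\ge0$ and $\ii_{\p B}\ge g_{|\p B}$, this characterizes the Euclidean unit ball~\cite{Xia}.\qed

\subsection{The non-collapsed case}

Assume $(b)$. We use the second variation on isoperimetric surfaces, as in~\cite{BP,BR}, and combine it with Gauss-Bonnet, as in~\cite{Bray}. The isoperimetric profile itself only bounds the width from below. To get an upper bound, we solve the isoperimetric problem among the sets that can be reached from $\emptyset$ with perimeter less than $\pi$.

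We start with the model. For $t\in(0,\frac{4\pi}3)$, let $I(t)\le\pi$ be the area of the spherical cap, or flat disk, that is orthogonal to the unit sphere and cuts off volume $t$ from the unit ball. For $\kappa\ge0$, let $t_\kappa\le\frac{2\pi}3$ be the volume for which this cap has mean curvature $I'(t_\kappa)=2\kappa$. Put $a_\kappa=I(t_\kappa)$, $\Lambda_\kappa=-I''(t_\kappa)$ and $c=(1+\kappa^2)^{-1/2}$. Elementary geometry and the relation $\Lambda_\kappa=-2\,d(\kappa^2)/da_\kappa$ give
\begin{equation}\label{eq:model}
a_\kappa=\frac{2\pi c^2}{1+c},\qquad\kappa^2a_\kappa=2\pi(1-c),\qquad\Lambda_\kappa a_\kappa^2=\frac{8\pi}{2+c}.
\end{equation}
Let $\boV:[0,\pi]\to[0,\frac{2\pi}3]$ be the inverse of $I$. Integrating $\boV'(a_\kappa)=1/2\kappa$, we find
\begin{equation}\label{eq:V}
18\pi\boV(a)^2>a^3\ \text{ for }a>0,\qquad\boV(a)=\frac{a^{3/2}}{\sqrt{18\pi}}+\frac{a^2}{16\pi}+o(a^2)\ \text{ as }a\to0.
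\end{equation}
For $a,l>0$ define
\[
F_\kappa(a,l)=2\pi\Big(1-\frac al\Big)_+^2-l-3\kappa^2\int_0^a\Big(1-\frac bl\Big)_+^2db+\Lambda_\kappa\bigg(\int_0^a\Big(1-\frac bl\Big)_+db\bigg)^2.
\]

\begin{lem}\label{lem:F}
We have $F_\kappa(a_\kappa,l)\le0$ for all $l>0$. Moreover, given $\kappa_1$, every small $\eps>0$ satisfies $F_\kappa(a_\kappa-\eps,l)<0$ for all $l>0$ and $\kappa\in[0,\kappa_1]$.
\end{lem}

\begin{proof}
Let $x=a_\kappa/l$. For $x\le1$, \eqref{eq:model} gives
\begin{align*}
\frac{F_\kappa(a_\kappa,l)}{2\pi}&=(1-x)^2-\frac{c^2}{(1+c)x}-(1-c)(3-3x+x^2)+\frac{(2-x)^2}{2+c}\\
&=\big((1+c)x-c\big)^2\Big(\frac1{2+c}-\frac1{(1+c)x}\Big).
\end{align*}
For $x\ge1$ the value is $\frac1{(2+c)x^2}-\frac1{(1+c)x}<0$. So $F_\kappa(a_\kappa,l)\le0$, with equality only at $l=2\pi c$. At that point,
\[
\p_aF_\kappa=\frac1{1+c}\Big(-\frac2c-\frac{3(1-c)}{c^2}+\frac4{c^2}\Big)=\frac1{c^2}>0.
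\]
The second assertion follows by compactness when $l$ stays in a compact subset of $(0,\infty)$. For large $l$ we use $F_\kappa\le2\pi-l+\Lambda_\kappa a^2$. For $l\le a$, the function $F_\kappa$ does not depend on $a$.
\end{proof}

Let us call a set $\Omega$ \emph{$\kappa$-extremal} if $0<\boP(\Omega)^3<18\pi|\Omega|^2$ and
\begin{equation}\label{eq:extremal}
\boP(\Omega')-\boP(\Omega)\ge I\big(t_\kappa+|\Omega'|-|\Omega|\big)-I(t_\kappa)
\end{equation}
for all $\Omega'$ close to $\Omega$ in $L^1$.

The test function in the next lemma is affine in the area enclosed by the parallels of $\p\Sigma$. Such functions are also used in the recent preprint~\cite{Iso}, to bound the second variation in a study of isoperimetric comparison for uniformly convex boundaries. The computation below should be seen as a variant of that estimate, in which only the scalar and mean curvatures enter.

\begin{lem}\label{lem:extremal}
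The relative boundary $\Sigma$ of a $\kappa$-extremal set is a smooth connected free boundary surface, with $H_\Sigma=2\kappa$ and $\p\Sigma\ne\emptyset$, and
\[
F_\kappa\big(|\Sigma|,L(\p\Sigma)\big)\ge0.
\]
If equality holds, then $H_{\p B}=2$ along $\p\Sigma$, and $\Sigma$ is umbilic with $K=\kappa^2$ and $k=1$.
\end{lem}

\begin{proof}
By \eqref{eq:extremal}, $\Omega$ minimizes the perimeter among nearby sets of the same volume. The regularity theory for this problem is local (see~\cite{Gr} and \cite[Proposition~2.3]{BR}), so $\Sigma$ is smooth, properly embedded and orthogonal to $\p B$. The first and second variations in \eqref{eq:extremal} give $H_\Sigma=2\kappa$, with the sign for which a ball is mean convex, and
\begin{equation}\label{eq:second}
Q(u)+\Lambda_\kappa\Big(\int_\Sigma u\Big)^2\ge0\qquad\text{for all }u\in H^1(\Sigma).
\end{equation}

A closed component of $\Sigma$ bounds a compact domain $U$ in the interior of $B$. The second variation of a shortest geodesic from $U$ to $\p B$ shows that $U$ has positive mean curvature at its foot. In particular $\kappa\ne0$ in that case. Hence $Q(1)<0$ on every component of $\Sigma$, closed or not. If there were two components, a locally constant function of mean zero would contradict \eqref{eq:second}. So $\Sigma$ is connected. If it were closed, the sign of its mean curvature would force $\Omega=U$, against the isoperimetric assumption in $(b)$.

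Put $a=|\Sigma|$ and $l=L(\p\Sigma)$. Let $d$ be the distance to $\p\Sigma$ in $\Sigma$, let $\ell(s)$ be the length of $\{d=s\}$, and let $G(s)=\int_{\p\Sigma}k+\int_{\{d<s\}}K$. By the theorem of Fiala and Hartman~\cite{Fi,Ha,SST}, $\ell$ agrees almost everywhere with a function of bounded variation, and
\[
\ell'\le2\pi\chi(\{d\le s\})-G(s)
\]
in the sense of distributions on $(0,\max d)$. Each component of $\{d\le s\}$ has at least two boundary curves, so $\ell'\le-G$.

Define $f(s)=1-\frac1l\int_0^s\ell$ and $u=f(d)_+$. Let $s_1$ be the first zero of $f$, or $\max d$ if there is none. In the latter case $f(s_1)=1-a/l$ and $G(s_1)=2\pi\chi(\Sigma)\le2\pi$. Since $2\ell G\le-(\ell^2)'$, two integrations by parts give
\begin{align*}
\int_{\p\Sigma}k+\int_\Sigma Ku^2&=f(s_1)^2G(s_1)+\frac2l\int_0^{s_1}f\ell G\\
&\le2\pi\Big(1-\frac al\Big)_+^2+l-\frac1{l^2}\int_0^{s_1}\ell^3.
\end{align*}
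The last integral, divided by $l^2$, is $\int_\Sigma|\nabla u|^2$. By \eqref{eq:gauss1}, $p\ge3\kappa^2-K$ and $q\ge2-k$. Moreover $u$ has the same distribution as $(1-b/l)_+$ on $[0,a]$. So the left-hand side of \eqref{eq:second} is at most $F_\kappa(a,l)$.

If $F_\kappa(a,l)=0$, then $H_{\p B}=2$ along $\p\Sigma$, and $u$ is a null vector of the non-negative form \eqref{eq:second}. We must have $a<l$, because $F_\kappa(a,l)<0$ when $l\le a\le a_\kappa$, and when $l\le a$ in general a null vector cannot vanish on an open set: there its Euler-Lagrange equation would read $\Lambda_\kappa\int u=0$. More precisely, this last argument shows that $u>0$ on a dense set, which is all we need. Hence $R=0$ along $\Sigma$ and $\Sigma$ is umbilic. As $\Ric\ge0$, the curvature tensor of $g$ vanishes along $\Sigma$, and $K=\kappa^2$. The natural boundary condition for $u$ is $\p_\eta u=qu$. Since $u=\p_\eta u=1$ on $\p\Sigma$, we get $q=1$ and $k=1$.
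\end{proof}

Suppose now that $\WAP(B,g)\ge\pi$. We must show that $(B,g)$ is the unit ball. Let $\boA$ be the family of sets that are joined to $\emptyset$ by an admissible path with $\sup\boP<\pi$. Then $B\notin\boA$. For $a<\pi$, let $\boA_a=\boA\cap\{\boP\le a\}$. By Lemma~\ref{lem:interp}, applied with $\eps<\pi-a$, the family $\boA_a$ is open and closed in $\{\boP\le a\}$ for the $L^1$ topology. In particular it is compact.

\begin{claim}\label{cl:lower}
For each $a\in(0,\pi)$ there is $\Omega_a\in\boA_a$ with $|\Omega_a|\ge\boV(a)$.
\end{claim}

\begin{proof}
Fix $\rho>1$. The function $|\Omega|-\rho^3\boV(\boP(\Omega)/\rho^2)$ is upper semicontinuous, so it has a maximizer $\Omega$ in $\boA_a$. Consider a half-ball of small radius $r$ in Fermi coordinates, centered at a boundary point with mean curvature $H\ge2$. It belongs to $\boA_a$, and has volume $\frac{2\pi}3r^3-\frac\pi4Hr^4+O(r^5)$ and perimeter $2\pi r^2-\frac{3\pi}4Hr^3+O(r^4)$. By \eqref{eq:V}, the function takes the value $\frac\pi8(H-2/\rho)r^4+o(r^4)$ on it. So the maximum is positive. As $B\notin\boA$, it follows that $0<\boP(\Omega)^3<18\pi|\Omega|^2$.

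Suppose that $\boP(\Omega)<a$. Since $\boA_a$ is relatively open, $\Omega$ is $\kappa$-extremal for the metric $\rho^{-2}g$, where $a_\kappa=\boP(\Omega)/\rho^2$. This metric satisfies $(b)$ with $H_{\p B}>2$. Lemma~\ref{lem:extremal} then gives $F_\kappa(a_\kappa,l)>0$ for some $l$, against Lemma~\ref{lem:F}. So $\boP(\Omega)=a$ and $|\Omega|>\rho^3\boV(a/\rho^2)$. We let $\rho\to1$ and use compactness.
\end{proof}

\begin{claim}\label{cl:upper}
Every $\Omega\in\boA$ satisfies $|\Omega|\le\boV(\boP(\Omega))$.
\end{claim}

\begin{proof}
Otherwise there is $m>0$ such that, for all small $\eps>0$, the maximum of $|\Omega|-\boV(\boP(\Omega)+\eps)$ on $\boA_{\pi-\eps}$ is at least $m$. Let $\Omega^\eps$ be a maximizer, and define $\kappa$ by $a_\kappa=\boP(\Omega^\eps)+\eps$. The perimeters $\boP(\Omega^\eps)$ stay away from zero: if not, as $|\Omega^\eps|\ge m$, a subsequence would converge to $B$ within the closed family $\boA_1$. So $\kappa$ stays bounded as $\eps\to0$.

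The set $\Omega^\eps$ is $\kappa$-extremal. Indeed, \eqref{eq:extremal} follows from maximality when $\boP(\Omega')\le\pi-\eps$, and from $I\le\pi$ otherwise. Lemma~\ref{lem:extremal} gives $F_\kappa(a_\kappa-\eps,l)\ge0$ for some $l$. For small $\eps$ this contradicts Lemma~\ref{lem:F}.
\end{proof}

By the two claims, $\boP(\Omega_a)=a$ and $|\Omega_a|=\boV(a)$, and $\Omega_a$ is $\kappa$-extremal with $a_\kappa=a$. By Lemma~\ref{lem:F}, equality holds in Lemma~\ref{lem:extremal}. So the relative boundary of $\Omega_a$ is umbilic and isometric to the model cap.

As $a\to\pi$, the second fundamental forms of these surfaces tend to zero. A subsequence converges in $C^1$ to a totally geodesic isometric immersion of the flat unit disk, with free boundary. It is a limit of embeddings, so two sheets through one point are tangent, and then they coincide locally. The immersion thus covers an embedded surface, and the covering is trivial because the disk has Euler characteristic $1$.

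Each side of this disk has $\Ric\ge0$ and is bounded by a totally geodesic flat unit disk and by a face of mean curvature at least $2$, which meet orthogonally. By \cite[Theorem~5.1]{MM}, such a manifold is the Euclidean unit half-ball. Hence $(B,g)$ is the Euclidean unit ball, and Theorem~\ref{th:AP} is proved.\qed

\section{Least area minimal disk}\label{sec:least}

We can now prove Theorem~\ref{th:main}. By Theorem~\ref{th:MM}, $D$ has index one, $|D|=W(B,g)$, and $\delta=2\pi-L(\p D)\ge0$. Since $D$ separates $B$, Theorem~\ref{th:reilly} applies and gives the first part.

For the second part, take $\delta_0$ from Proposition~\ref{prop:disk}, set $\eps_0=(\delta_0/2\pi)^2$, and assume that $v\ge1-\eps_0$. If $\delta>\delta_0$, the first part gives
\[
|D|\le\pi\Big(1+\frac{\delta_0}{2\pi}\Big)\Big(1-\frac{\delta_0}{2\pi}\Big)<\pi.
\]
If $\delta\le\delta_0$, Proposition~\ref{prop:disk} gives $|D|\le\pi-\delta/7$. So $|D|\le\pi$, and equality forces $L(\p D)=2\pi$. By Theorem~\ref{th:MM}, $(B,g)$ is then the Euclidean unit ball, whose width is indeed $\pi$.\qed

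\appendix

\section{A disk whose area exceeds half of its boundary length}\label{sec:ex}

On $\S^2$, with coordinates $(x,\theta)\in[-1,1]\times\S^1$, consider the smooth metrics
\[
h_\sigma=\tfrac14\big(f_\sigma^{-1}dx^2+f_\sigma\,d\theta^2\big),\qquad f_\sigma=(1-x^2)\big(1+\sigma(1-x^2)\big).
\]
They all have the same area form, $h_0$ has constant curvature $4$, and the equator $\{x=0\}$ has length $\pi\sqrt{1+\sigma}$. Fix a non-zero smooth function $\phi\ge0$ supported in $(\frac12,\frac34)$, and put
\[
g=dr^2+y(r)^2h_{\eps\phi(r)},\qquad y(r)=r-m\eps^2r^2,\qquad\eps\le r\le1.
\]
We close this metric up to a smooth ball by continuing $y/2$ to the left of $\eps$ as a concave function, which vanishes with slope $1$ at a point of $(0,\eps)$ and is linear near that point.

Off the support of $\phi$, the metric is a warped product with non-negative sectional curvature. On this support, the level spheres have shape operator $(y'/y)\,\mathrm{Id}+S_0$, where $S_0$ is trace-free and of size $O(\eps)$. Hence
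\[
\Ric(\p_r,\p_r)=-2y''/y-|S_0|^2\ge(4m-C)\eps^2.
\]
The mixed components of $\Ric$ are at most $C\eps$, and its tangential part is at least $2$. Here $C$ does not depend on $m$, once $\eps$ is small. So $\Ric\ge0$ if we fix $m$ large and then take $\eps$ small.

The boundary is umbilic with principal curvatures $1-O(\eps^2)$, and a rescaling by a factor $1+O(\eps^2)$ makes them equal to $1$. Since the area form of $h_\sigma$ is fixed, $v=1-O(\eps^2)$. The disk $\Sigma=\{x=0\}$ is the fixed set of a reflection, so it is totally geodesic with free boundary, and
\[
\frac{2|\Sigma|}{L(\p\Sigma)}=1+\eps\int_0^1r\phi(r)\,dr+O(\eps^2).
\]
Thus $2|\Sigma|>L(\p\Sigma)$, and the right-hand side in Theorem~\ref{th:reilly} cannot be replaced by a quantity that is $o(\sqrt{1-v})$ as $v\to1$.

\end{document}
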